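\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sqgln}{\sqrt{\mathfrak{gl}_n}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathsf{ch}}
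\newcommand{\HW}{\mathsf{HW}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\quand}{\quad\text{and}\quad}

\begin{document}

\title{A short proof of Grothendieck positivity\\ for normal square root crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Normal square root crystals play the same role for symmetric Grothendieck polynomials that normal crystals play for Schur polynomials. Marberg, Tong, and Yu showed that the character of a finite normal square root crystal is the sum of the symmetric Grothendieck polynomials indexed by its highest weights. Their proof compares a rectification operator with Hecke insertion. We give a much shorter proof that uses neither. Directly from the tensor product rule, we partition the elements that are not highest weight into strings with their first vertices removed. Each of these pieces vanishes under the antisymmetrization that produces symmetric Grothendieck polynomials from monomials.
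\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Crystals are edge-labeled directed graphs with weighted vertices, introduced to describe representations of quantum groups \cite{Kashiwara91}; the book \cite{BumpSchilling} is a general reference. One of their uses in combinatorics is to find Schur expansions, since the character of a finite normal $\gl_n$-crystal is a sum of Schur polynomials with one term for each source vertex.

\definition{Square root crystals}, or \definition{$\sqgln$-crystals}, are a $K$-theoretic variant in which each edge is split into two steps. The first examples were found by Yu \cite{Yu}, and the general definition is due to Marberg and Tong \cite{MT}. There is a standard $\sqgln$-crystal on the non-empty subsets of $[n]:=\{1,2,\dots,n\}$, and a $\sqgln$-crystal is \definition{normal} if all of its connected components occur in tensor powers of this one. Section~\ref{crystal-sect} has the precise definitions.

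The polynomials attached to these crystals are generating functions for the set-valued tableaux of Buch \cite{Buch}. Let $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq 0)$ be a partition. A \definition{semistandard set-valued tableau} $T$ of shape $\lambda$ assigns a non-empty set $T_{ij}\subseteq[n]$ to each box $(i,j)$ with $1\leq j\leq\lambda_i$, subject to
\[
\max T_{ij}\leq \min T_{i,j+1}\quand \max T_{ij}<\min T_{i+1,j}
\]
whenever the boxes involved exist. The \definition{(signless) symmetric Grothendieck polynomial} of $\lambda$ is
\[
\textstyle G_\lambda(x_1,\dots,x_n):=\sum_T\prod_{(i,j)}\prod_{k\in T_{ij}}x_k,
\]
where $T$ runs over all such tableaux.

Write $\ch(\cB)$ for the weight-generating function of a finite crystal $\cB$ and $\HW(\cB)$ for its set of source vertices, which are called \definition{highest weight elements}. The following theorem was conjectured in \cite{MT} and is the main result of Marberg, Tong, and Yu \cite[Thm.~1.1]{MTY}.

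\begin{thm}[\cite{MTY}]\label{ch-thm}
Every finite normal $\sqgln$-crystal $\cB$ satisfies
\[
\textstyle\ch(\cB)=\sum_{b\in\HW(\cB)}G_{\wt(b)}(x_1,\dots,x_n).
\]
\end{thm}

The purpose of this article is to give a short proof of Theorem~\ref{ch-thm}. The edges with a fixed label $i$ divide a crystal into paths called \definition{$i$-strings}. By a \definition{tail} we mean the set of vertices of an $i$-string, for any $i$, with the first vertex left out. Our proof rests on this property:

\begin{thm}\label{tail-thm}
If $\cB$ is a normal $\sqgln$-crystal then $\cB\setminus\HW(\cB)$ is a disjoint union of tails.
\end{thm}

We prove Theorem~\ref{tail-thm} in Section~\ref{tail-sect} by adding one tensor factor at a time. To deduce Theorem~\ref{ch-thm}, we multiply $\ch(\cB)$ by $\prod_{k=1}^n x_k^{n-k}(1+x_k)^{k-1}$ and antisymmetrize. Each tail contributes zero, and each highest weight element $b$ contributes the numerator in the determinant formula for $G_{\wt(b)}$.

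\subsection{Insertion and cancellation}

The proof in \cite{MTY} is the only earlier one that we know of. It develops a signature rule for set-valued words, shows that a certain product of raising operators sends every element to a highest weight element, and proves a row-by-row description of Hecke insertion. It then matches the two constructions and invokes the Hecke insertion bijection of \cite{BKSTY}. None of these steps is needed here. The only fact that we quote is that tensor products of $\sqgln$-crystals are well-defined and associative, which the statement of Theorem~\ref{ch-thm} already presupposes. The determinant formula for $G_\lambda$ is well known, but we include a proof.

The strategy of antisymmetrizing and cancelling everything except the highest weight terms is classical. It appears in Littelmann's character formula for paths \cite{Littelmann} and in the proofs of the Littlewood--Richardson rule by Gasharov \cite{Gasharov} and Stembridge \cite{Stembridge}. The closest precedent for our argument is the work of Ikeda and Shimazaki \cite{IS}, who extended Stembridge's method to set-valued tableaux and so reproved Buch's rule for the products $G_\lambda G_\mu$. Their cancellation uses Bender--Knuth-type involutions on tableaux.

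For Theorem~\ref{ch-thm}, the cancellation has to take place inside an arbitrary connected component of a tensor power. These components need not be crystals of tableaux and can have several highest weight elements. Theorem~\ref{tail-thm} is the new ingredient that handles this, since a tail cannot leave its component.

\subsection{Applications and outline}

Theorem~\ref{ch-thm} is combined in \cite[\S1]{MTY} with crystals from \cite{MT,Yu} to expand skew symmetric Grothendieck polynomials, the products $G_\lambda G_\mu$, and the generating functions of set-valued decomposition tableaux. With the proof below, these three applications no longer depend on Hecke insertion. The method of \cite{MTY} does give further information that we do not recover, namely an explicit bijection behind Theorem~\ref{ch-thm} and a crystal structure on decreasing Hecke factorizations. For later developments on square root crystals, see Marberg and Scrimshaw \cite{MS}, where normal crystals are called \emph{polynomial}.

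Section~\ref{prelim-sect} recalls the definitions and proves Theorem~\ref{tail-thm}. Section~\ref{gp-sect} derives the determinant formula and proves Theorem~\ref{ch-thm}.

\section{Square root crystals}\label{prelim-sect}

We fix a positive integer $n$, let $\NN=\{0,1,2,\dots\}$, and write $\e_1,\dots,\e_n$ for the unit vectors in $\ZZ^n$. Section~\ref{crystal-sect} contains only background, with the same conventions as \cite{MT,MTY}. The decomposition into tails is constructed in Section~\ref{tail-sect}.

\subsection{Abstract crystals}\label{crystal-sect}

Consider a set $\cB$ with a \definition{weight map} $\wt:\cB\to\ZZ^n$ and operators $e_i,f_i:\cB\to\cB\sqcup\{0\}$ for $i\in[n-1]$. Let $\varepsilon_i(b)$ and $\varphi_i(b)$ be the numbers of times that $e_i$ and $f_i$, respectively, can be applied to $b$ without reaching $0$.

\begin{defn}[\cite{MT}]\label{crystal-def}
We call $\cB$ a \definition{$\sqgln$-crystal} if these conditions hold for $i\in[n-1]$ and $b,c\in\cB$:
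\begin{enumerate}
\item[(a)] The numbers $\varepsilon_i(b)$ and $\varphi_i(b)$ are finite, and $\varphi_i(b)-\varepsilon_i(b)=2(\wt(b)_i-\wt(b)_{i+1})$.
\item[(b)] One has $e_i(b)=c$ exactly when $f_i(c)=b$. When this happens, $\wt(c)-\wt(b)$ is $\e_i$ if $\varepsilon_i(b)$ is even and $-\e_{i+1}$ if $\varepsilon_i(b)$ is odd.
\end{enumerate}
\end{defn}

The \definition{crystal graph} has an edge $b\xrightarrow{i}f_i(b)$ whenever $f_i(b)\neq0$. Connected components refer to the underlying undirected graph, and isomorphisms must preserve weights and labeled edges. The set $\HW(\cB)$ consists of the elements $b$ with $e_i(b)=0$ for all $i$. For these elements, axiom (a) reads
\begin{equation}\label{hw-eq}
\varphi_i(b)=2(\wt(b)_i-\wt(b)_{i+1}),
\end{equation}
so $\varphi_i(b)$ is even and $\wt(b)$ is weakly decreasing. The \definition{character} of a finite subset $X\subseteq\cB$ is $\ch(X):=\sum_{b\in X}x^{\wt(b)}$, where $x^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$.

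\begin{defn}\label{standard-def}
The \definition{standard $\sqgln$-crystal} $\SS_n$ is the set of non-empty subsets $S\subseteq[n]$, with $\wt(S)=\sum_{k\in S}\e_k$. Its edges labeled by $i$ are
\begin{equation}\label{standard-eq}
R\cup\{i\}\xrightarrow{\ i\ }R\cup\{i,i+1\}\xrightarrow{\ i\ }R\cup\{i+1\}
\qquad\text{for }R\subseteq[n]\setminus\{i,i+1\}.
\end{equation}
In particular, $\varepsilon_i(S)\in\{1,2\}$ if $i+1\in S$, and $\varepsilon_i(S)=0$ otherwise.
\end{defn}

The \definition{tensor product} of $\sqgln$-crystals $\cA$ and $\cC$ is the set $\cA\otimes\cC$ of symbols $a\otimes c$ with $a\in\cA$ and $c\in\cC$. It has weight map $\wt(a\otimes c)=\wt(a)+\wt(c)$ and operators
\begin{equation}\label{tensor-eq}
e_i(a\otimes c)=\begin{cases}a\otimes e_i(c)&\text{if }\varepsilon_i(a)\leq\varphi_i(c)\\ e_i(a)\otimes c&\text{otherwise}\end{cases}
\quand
f_i(a\otimes c)=\begin{cases}a\otimes f_i(c)&\text{if }\varepsilon_i(a)<\varphi_i(c)\\ f_i(a)\otimes c&\text{otherwise,}\end{cases}
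\end{equation}
where $a\otimes0=0\otimes c=0$. This is again a $\sqgln$-crystal, and the operation $\otimes$ is associative \cite[\S4.4]{MT}. Let $\SS_n^{\otimes0}$ be the crystal with one element, of weight zero. Then $\SS_n^{\otimes m}\cong\SS_n\otimes\SS_n^{\otimes(m-1)}$ for all $m\geq1$.

\begin{defn}[\cite{MT}]
A $\sqgln$-crystal is \definition{normal} if every one of its connected components is isomorphic to a component of some $\SS_n^{\otimes m}$ with $m\in\NN$.
\end{defn}

All weights in a normal crystal lie in $\NN^n$, so by \eqref{hw-eq} its highest weights are partitions.

\subsection{Strings and tails}\label{tail-sect}

By Definition~\ref{crystal-def}, each element of a $\sqgln$-crystal lies on exactly one maximal path
\[
b_0\xrightarrow{\ i\ }b_1\xrightarrow{\ i\ }\cdots\xrightarrow{\ i\ }b_l\qquad(l\geq0).
\]
This path is an \definition{$i$-string}. We call $b_0$ its \definition{head} and $\{b_1,\dots,b_l\}$ its \definition{tail}, and we refer to such a set as an \definition{$i$-tail}. A tail contains no highest weight elements and lies within one connected component.

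We need two lemmas. The first uses only the tensor product rule, and is in the spirit of the string property of Demazure crystals \cite{Kashiwara93}.

\begin{lem}\label{tensor-lem}
Let $\cA$ and $\cC$ be $\sqgln$-crystals and let $\cT\subseteq\cC$ be an $i$-tail. Then the subset $\cA\otimes\cT\subseteq\cA\otimes\cC$ is a disjoint union of $i$-tails.
\end{lem}

\begin{proof}
Let $b=a\otimes c\in\cA\otimes\cT$. Distinct $i$-strings are disjoint, so it is enough to show that the tail of the $i$-string through $b$ contains $b$ and is contained in $\cA\otimes\cT$. This follows by applying the next three claims repeatedly along the string.
\begin{enumerate}
\item[(1)] \emph{The element $b$ is not the head of its $i$-string.} Indeed, $e_i(c)\neq0$ as $c\in\cT$, and $e_i(a)\neq0$ if $\varepsilon_i(a)>\varphi_i(c)$. Hence $e_i(b)\neq0$ in both cases of \eqref{tensor-eq}.

\item[(2)] \emph{Either $f_i(b)\in\cA\otimes\cT$ or $f_i(b)=0$.} This holds because $f_i(c)\in\cT\sqcup\{0\}$.

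\item[(3)] \emph{Either $e_i(b)\in\cA\otimes\cT$ or $e_i(b)$ is the head of its $i$-string.} Suppose $e_i(b)\notin\cA\otimes\cT$. Then $e_i$ acts on the second factor, so $\varepsilon_i(a)\leq\varphi_i(c)$, and $c_0:=e_i(c)$ is the head of its $i$-string. Since $\varphi_i(c_0)=\varphi_i(c)+1>\varepsilon_i(a)$, we get $e_i(a\otimes c_0)=a\otimes e_i(c_0)=0$.\qedhere
\end{enumerate}
\end{proof}

The second lemma is where the standard crystal enters.

\begin{lem}\label{pair-lem}
Let $\cC$ be a $\sqgln$-crystal and let $c\in\HW(\cC)$. Then the elements of $\SS_n\otimes\{c\}$ that are not highest weight in $\SS_n\otimes\cC$ form a disjoint union of two-element tails.
\end{lem}

\begin{proof}
As $e_j(c)=0$, we have $e_j(S\otimes c)\neq0$ if and only if $\varepsilon_j(S)>\varphi_j(c)$. Here $\varepsilon_j(S)\leq2$, while $\varphi_j(c)$ is even by \eqref{hw-eq}. Therefore
\begin{equation}\label{test-eq}
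e_j(S\otimes c)\neq0\quad\Longleftrightarrow\quad j+1\in S\ \text{ and }\ \varphi_j(c)=0.
\end{equation}
Suppose $S\otimes c$ is not highest weight, and let $i$ be the \emph{largest} index $j$ satisfying \eqref{test-eq}. Form $S'$ from $S$ by adding $i$ if it is absent and removing $i$ if it is present. The sets $S$ and $S'$ have the same elements greater than $i$, so $i$ is also the largest index satisfying \eqref{test-eq} for $S'$. Thus $S\otimes c\mapsto S'\otimes c$ is an involution without fixed points on the elements in question.

Since $\varphi_i(c)=0$, the operator $f_i$ acts on $\SS_n\otimes\{c\}$ through the first factor. Setting $R=S\setminus\{i,i+1\}$, we see from \eqref{standard-eq} and \eqref{test-eq} that
\[
(R\cup\{i\})\otimes c\ \xrightarrow{\ i\ }\ (R\cup\{i,i+1\})\otimes c\ \xrightarrow{\ i\ }\ (R\cup\{i+1\})\otimes c
\]
is an entire $i$-string. Its tail is the orbit $\{S\otimes c,\ S'\otimes c\}$.
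\end{proof}

We can now prove the second theorem of the introduction.

\begin{proof}[Proof of Theorem~\ref{tail-thm}]
Each tail lies within one component, so the desired property holds for a crystal if and only if it holds for all of its components. We may therefore assume that $\cB=\SS_n^{\otimes m}$ and use induction on $m$. When $m=0$ the only element is highest weight.

For $m\geq1$, write $\cB=\SS_n\otimes\cC$ with $\cC=\SS_n^{\otimes(m-1)}$. By induction $\cC=\HW(\cC)\sqcup\cT_1\sqcup\dots\sqcup\cT_r$ for some tails $\cT_k$, so
\[
\cB=\bigsqcup_{c\in\HW(\cC)}\bigl(\SS_n\otimes\{c\}\bigr)\ \sqcup\ \bigsqcup_{k=1}^r\bigl(\SS_n\otimes\cT_k\bigr).
\]
Apply Lemma~\ref{pair-lem} to the sets in the first union and Lemma~\ref{tensor-lem} to those in the second.
\end{proof}

\begin{exa}
In $\SS_3$ the only highest weight element is $\{1\}$. The proof divides the other six elements into the $1$-tail $\{1,2\}\to\{2\}$ and the $2$-tails $\{2,3\}\to\{3\}$ and $\{1,2,3\}\to\{1,3\}$. It matters that $i$ is chosen to be largest in Lemma~\ref{pair-lem}. The smallest choice would assign $i=2$ only to $\{3\}$ and $\{1,3\}$, and these two elements do not form a union of tails.
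\end{exa}

\begin{exa}
A component of $\SS_3^{\otimes4}$ with twelve elements is displayed in \cite[\S2.1]{MTY}. Abbreviate $\{2,3\}\otimes\{1\}\otimes\{2\}\otimes\{1\}$ as $23|1|2|1$, and so on. The component has two highest weight elements, $3|1|2|1$ and $23|1|2|1$. The remaining ten elements make up the tails of these five strings:
\[
\begin{array}{c|c|rcl}
i&\text{head}&\multicolumn{3}{c}{\text{tail}}\\ \hline
1&3|1|2|1&3|12|2|1&\to&3|2|2|1\\
1&3|12|3|1&3|12|3|12&\to&3|2|3|12\\
2&23|1|2|1&23|1|23|1&\to&3|1|23|1\\
2&3|12|2|1&3|12|23|1&\to&3|12|3|1\\
2&3|2|2|1&3|2|23|1&\to&3|2|3|1
\end{array}
\]
\end{exa}

\section{Grothendieck positivity}\label{gp-sect}

This section deduces Theorem~\ref{ch-thm} from Theorem~\ref{tail-thm}. The symmetric group $S_n$ acts on Laurent polynomials in $x_1,\dots,x_n$ by permuting the variables, and we write $s_i=(i,i+1)$. Define
\[
\rho:=\prod_{k=1}^nx_k^{n-k}(1+x_k)^{k-1},\qquad
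J(g):=\sum_{w\in S_n}\sgn(w)\,w(\rho g),\qquad
\Delta_n:=\prod_{1\leq i<j\leq n}(x_i-x_j).
\]
The operator $J$ is linear, and $J(g)=gJ(1)$ when $g$ is symmetric. If $\rho g$ is fixed by some $s_i$ then $J(g)=0$, because the terms indexed by $w$ and $ws_i$ cancel. Section~\ref{det-sect} evaluates $J$ on the monomials $x^\lambda$, and Section~\ref{char-sect} evaluates it on tails.

\subsection{The determinant formula}\label{det-sect}

The following identity is the \definition{bialternant formula} for $G_\lambda$; see \cite{IN,IS}. It does not involve crystals, and readers who know it can go on to Section~\ref{char-sect}. The proof adapts the usual derivation of the branching rule for Schur polynomials by row operations.

\begin{prop}\label{det-prop}
If $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$ is a partition then
\[
J(x^\lambda)=\det\Bigl[x_j^{\lambda_i+n-i}(1+x_j)^{i-1}\Bigr]_{i,j\in[n]}=\Delta_n\,G_\lambda(x_1,\dots,x_n).
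\]
In particular, $J(1)=\Delta_n$.
\end{prop}

\begin{proof}
The first equality is the expansion of the determinant, which we denote by $D_\lambda(x_1,\dots,x_n)$. We prove the second by induction on $n$. Both sides are $x_1^{\lambda_1}$ when $n=1$, so let $n\geq2$ and put $t=x_n$.

Erasing $n$ from a tableau of shape $\lambda$ and discarding the emptied boxes leaves a tableau with entries in $[n-1]$. Its shape $\mu=(\mu_1,\dots,\mu_{n-1})$ satisfies $\lambda_{i+1}\leq\mu_i\leq\lambda_i$, since $n$ occurs at most once in each column. To reverse this process, we must put $\{n\}$ in every box of $\lambda/\mu$, and we may choose whether to add $n$ to each box $(i,\mu_i)$ with $\mu_i>\lambda_{i+1}$. No other box can contain $n$. Hence
\begin{equation}\label{branch-eq}
G_\lambda(x_1,\dots,x_n)=t^{\lambda_n}\sum_\mu G_\mu(x_1,\dots,x_{n-1})\prod_{i=1}^{n-1}c_i(\mu_i),
\quad\text{where }
c_i(k):=\begin{cases}t^{\lambda_i-k}&\text{if }k=\lambda_{i+1}\\ t^{\lambda_i-k}(1+t)&\text{if }k>\lambda_{i+1}.\end{cases}
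\end{equation}

Now let $p_i(y)=y^{\lambda_i+n-i}(1+y)^{i-1}$, so that $D_\lambda=\det[p_i(x_j)]$. For $i=1,2,\dots,n-1$ in turn, replace $p_i$ by $q_i:=(1+t)p_i-t^{\lambda_i-\lambda_{i+1}+1}p_{i+1}$. These row operations multiply the determinant by $(1+t)^{n-1}$. The identity
\[
\textstyle(1+t)y^{d+1}-(1+y)t^{d+1}=(y-t)\Bigl(t^d+(1+t)\sum_{a=1}^dy^at^{d-a}\Bigr),
\]
with $d=\lambda_i-\lambda_{i+1}$, shows that
\[
\textstyle q_i(y)=(y-t)\sum_{k=\lambda_{i+1}}^{\lambda_i}c_i(k)\,y^{k+(n-1)-i}(1+y)^{i-1}.
\]
The last column of the new matrix is therefore zero except for its final entry $p_n(t)=t^{\lambda_n}(1+t)^{n-1}$. Expanding along this column, and then using linearity in each row, gives
\[
D_\lambda(x_1,\dots,x_n)=t^{\lambda_n}\prod_{j=1}^{n-1}(x_j-t)\sum_\mu D_\mu(x_1,\dots,x_{n-1})\prod_{i=1}^{n-1}c_i(\mu_i),
\]
with the same range of $\mu$ as before. By induction and \eqref{branch-eq}, this equals $\Delta_nG_\lambda(x_1,\dots,x_n)$.
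\end{proof}

\subsection{Characters of normal crystals}\label{char-sect}

It remains to compute the character of a single string. The same computation appears in \cite[\S4.3]{MTY}, where it is phrased in terms of divided difference operators and used for a different purpose.

\begin{lem}\label{string-lem}
Let $\cS$ be an $i$-string in a $\sqgln$-crystal and let $\cT$ be its tail. Then $\ch(\cS)$ is fixed by $s_i$, and $J(\ch(\cT))=0$.
\end{lem}

\begin{proof}
Write $y=x_i$ and $z=x_{i+1}$, and let $b_0$ be the head of $\cS$. By Definition~\ref{crystal-def}(a), the string is $b_0\to b_1\to\dots\to b_{2d}$ where $d=\wt(b_0)_i-\wt(b_0)_{i+1}$. Thus $x^{\wt(b_0)}=My^d$ for a Laurent monomial $M$ fixed by $s_i$. Since $\varepsilon_i(b_j)=j$, Definition~\ref{crystal-def}(b) says that the steps along the string multiply this monomial alternately by $z$ and by $y^{-1}$. That is,
\[
x^{\wt(b_{2j-1})}=My^{d-j+1}z^j\quand x^{\wt(b_{2j})}=My^{d-j}z^j\qquad\text{for }1\leq j\leq d.
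\]
In terms of the symmetric polynomials $h_k=\sum_{j=0}^ky^{k-j}z^j$, with $h_{-1}=0$, we obtain
\[
\ch(\cS)=M(h_d+yz\,h_{d-1})\quand\ch(\cT)=z(1+y)\,Mh_{d-1}.
\]
The first expression is fixed by $s_i$. For the second, note that $\rho$ is $y(1+z)$ times a polynomial fixed by $s_i$. The product $y(1+z)\cdot z(1+y)$ is symmetric in $y$ and $z$, so $\rho\,\ch(\cT)$ is fixed by $s_i$ and $J(\ch(\cT))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ch-thm}]
For each $i\in[n-1]$ the crystal $\cB$ is a disjoint union of $i$-strings, so $\ch(\cB)$ is symmetric by Lemma~\ref{string-lem}. By Theorem~\ref{tail-thm} and the same lemma, $J$ annihilates the character of $\cB\setminus\HW(\cB)$. The highest weights of $\cB$ are partitions, so Proposition~\ref{det-prop} gives
\[
\Delta_n\,\ch(\cB)=J(\ch(\cB))=\sum_{b\in\HW(\cB)}J(x^{\wt(b)})=\Delta_n\sum_{b\in\HW(\cB)}G_{\wt(b)}(x_1,\dots,x_n).
\]
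Dividing by $\Delta_n$ completes the proof.
\end{proof}

\begin{rem}
Normality was used only to obtain Theorem~\ref{tail-thm} and to know that weights are non-negative. The character formula therefore holds for every finite $\sqgln$-crystal $\cB$ with weights in $\NN^n$ such that $\cB\setminus\HW(\cB)$ is a disjoint union of tails.
\end{rem}

\end{document}
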